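\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem*{second}{Second Theorem}
\newtheorem*{spec}{Theorem 3}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathfrak M}
\newcommand{\EE}{\mathfrak E}

\title{On the Birational Type of Moduli Spaces on a Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $Y$ be a smooth complex cubic threefold, $J$ its intermediate Jacobian and $\Ku(Y)$ its Kuznetsov component. For a nonzero numerical class $v$ put $N(v)=-\chi(v,v)$, and let $M(v)$ be the moduli space of Bridgeland stable objects of class $v$ in $\Ku(Y)$. It has dimension $N(v)+1$ and carries an Abel--Jacobi map $\Phi\colon M(v)\to J$, whose fibers we denote by $M(v,c)$. We prove the analogue for these spaces of the King--Schofield theorem on curves. For primitive $v$, the birational type of $M(v)$ depends only on its dimension, and so does that of a smooth fiber of $\Phi$. Above dimension $22$, every such $M(v)$ is birational to the product of one fixed variety with a projective space.

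The small cases are classical. The two dimensional space is the Fano surface of lines, studied by Clemens and Griffiths \cite{CG}, and the four dimensional one resolves the theta divisor \cite{BBF}. Iliev and Markushevich \cite{IM} studied rational quartics on $Y$, and the corresponding eight dimensional space has general Abel--Jacobi fiber birational to $Y$ (see \cite{LLPZ}). Stability conditions on $\Ku(Y)$ were constructed in \cite{BMMS} and \cite{BLMS}. They were applied to Ulrich bundles by Lahoz, Macr\`\i\ and Stellari \cite{LMS} and by Feyzbakhsh and Pertusi \cite{FP}.

Li, Lin, Pertusi and Zhao \cite{LLPZ} then treated all classes. They showed that $M(v)$ behaves much like a moduli space of bundles on a curve, with $\Phi$ in place of the determinant. For primitive $v$ with $\dim M(v)>5$, the general fiber is a smooth Fano variety. When $\dim M(v)\ge 23$, they proved that these Fano varieties are all \emph{stably} birational to one another. On a curve more is known: King and Schofield \cite{KS} proved that the space of bundles of rank $r$ and degree $d$ is birational to a projective space times the space of bundles of rank $\gcd(r,d)$ and degree $0$. It is pointed out in \cite{LLPZ} that an essential step of that proof fails in $\Ku(Y)$. Actual birational equivalences were obtained there only for particular classes.

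Our result removes the word ``stably'' and extends to non-primitive classes. On primitive classes $N$ takes the values $1,3,7,13,19,21,31,37,39,\dots$.

\begin{main}
Let $v$ and $w$ be primitive classes and put $n=N(v)-N(w)$. Assume that $N(v)\ge N(w)\ge 31$, or that $(N(v),N(w))=(21,19)$, or that $N(v)=N(w)\ge 7$.
\begin{enumerate}
\item[A)] For every $h\ge1$, the space $M(hv)$ is birational over $J$ to $M(hw)\times\PP^{h^2n}$.
\item[B)] If $c$ and $c'$ are any regular values of the two Abel--Jacobi maps, then $M(v,c)$ is birational to $M(w,c')\times\PP^{n}$.
\item[C)] If $N(v)\ge31$, then $M(v)$ is birational to $X\times\PP^{N(v)-29}$. Here $X$ is a variety of dimension $30$, independent of $v$, which is a Severi--Brauer fibration over an open subset of the moduli space of rank $5$ Ulrich bundles on $Y$.
\end{enumerate}
\end{main}

So for classes of a given divisibility $h$ there are at most six birational types up to projective factors, represented by $hv$ with $N(v)=1,3,7,13,19,31$. Among the Fano fibers there are at most four.

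The proof needs the analogue of Hirschowitz's theorem on general bundles on a curve, for which see the appendix of \cite{Ho}.

\begin{second}
Let $f$ and $g$ be any nonzero classes. For a general pair $(F,G)\in M(f)\times M(g)$, at most one of the groups $\Ext^i(F,G)$ is nonzero.
\end{second}

Here is an outline of the argument. King and Schofield fix a bundle $F$ with $\chi(F,E)=\gcd(r,d)$ and replace a general $E$ by the cone of $F\otimes\Hom(F,E)\to E$. This makes the moduli space a twisted Grassmannian bundle over a smaller one. When the rank divides the degree, they continue by a Hecke transformation. In $\Ku(Y)$ there are no skyscraper sheaves to play this part.

We keep the Grassmannian throughout the induction. To each class $v$, primitive or not, we attach the smallest natural twisted Grassmannian $X_h(v)$ of $h$-planes over $M(hv)$. It equals $M(hv)$ when $v$ is primitive. At each step we remove exactly $h$ copies of $F$, even if $\Hom(F,E)$ is larger. The sequences
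$$0\to F^{\oplus h}\to E\to C\to 0$$
then identify $X_h(v)$ birationally with $X_h(v-[F])$ times a projective space. Correspondences of this kind, with $h=1$, also underlie the stable result of \cite{LLPZ}. The class $v-[F]$ is sometimes larger than $v$, but the dimension of $X_h$ never grows, so no stabilization is needed. A calculation with Eisenstein integers shows that every class with $N\ge25$ can be brought to the class of rank $5$ Ulrich bundles.

Most of the work lies in showing that these sequences exist with general terms. Since $\Ext^2$ does not vanish in $\Ku(Y)$, the usual count of kernels and images on a curve does not apply directly. We use instead an inequality for the Harder--Narasimhan polygon of an extension.

\section{Preliminaries}

$\Ku(Y)$ consists of the $E\in D^b(Y)$ with $\Ext^*(\mathcal O_Y,E)=\Ext^*(\mathcal O_Y(1),E)=0$. Its Serre functor $S$ is of Fourier--Mukai type and satisfies $S^3=[5]$ \cite{Ku}. We put $R=S^{-1}[2]$, so that $R^3=[1]$.

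$\Lambda$ is the numerical Grothendieck group of $\Ku(Y)$. It is free of rank $2$, and the ideal sheaf of a line has $\chi(I_\ell,I_\ell)=-1$ \cite{BMMS}.

$m(v)$ is the largest integer dividing $v\in\Lambda$, and $\zeta=e^{\pi i/3}$.

$\sigma$ is the stability condition of \cite{BLMS}. The functor $S$ preserves it up to the action of $\widetilde{GL}{}_2^+(\mathbb R)$ \cite[Corollary 5.5]{PY}. This action does not change the stable or the semistable objects.

We normalize $\sigma$ as follows. On $\Lambda$ we have $R^3=-1$, and $R\neq-1$ because $\chi$ is not alternating. So $\Lambda$ is a free $\ZZ[\zeta]$-module of rank one, with $\zeta$ acting as $R$. The functor $R$ changes phases by an increasing function whose third iterate is $\phi\mapsto\phi+1$. Hence the phases do not all differ by integers, and the central charge is injective on $\Lambda\otimes\mathbb R$. Moving $\sigma$ in its orbit, we may assume that the central charge identifies $\Lambda$ with $\ZZ[\zeta]$ and $R$ with a rotation. Then $R$ adds $1/3$ to every phase, and $S$ adds $5/3$.

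The form $\chi$ is invariant under $R$, so $\chi(x,x)$ is an integer multiple of $|x|^2$. From $\chi(I_\ell,I_\ell)=-1$ we get $N(x)=|x|^2$, and we may take $[I_\ell]=1$. Serre duality gives $\chi(\zeta,1)=\chi(1,1)=-1$, and then $N(1+\zeta)=3$ gives $\chi(1,\zeta)=0$. Therefore
\begin{equation}\label{euler}
\chi(a+b\zeta,\,c+d\zeta)=-ac-bc-bd,\qquad
\chi(x,y)=\tfrac{2}{\sqrt3}\operatorname{Im}(\zeta^{-1}\bar x y).
\end{equation}

A nonzero class $x$ determines its phase $\phi_x$ modulo $2$. We choose a representative whenever we speak of objects of class $x$. Different choices are identified by an even shift. With $\theta=\phi_y-\phi_x$, the second formula reads $\chi(x,y)=\frac2{\sqrt3}|x||y|\sin\pi(\theta-\frac13)$. If $A$ and $B$ are semistable of classes $x$ and $y$, then Serre duality gives
\begin{equation}\label{van}
\Ext^i(A,B)=0\quad\text{unless}\quad 0\le\theta+i\le\tfrac53 .
\end{equation}

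$\MM(v)$ is the stack of semistable objects of class $v$. We use the foundational results of \cite{BLMNPS}. Stability and semistability are open in families, and the Harder--Narasimhan (HN) type is constructible. Quotients of a given object in a heart form an algebraic space. The stack $\MM(v)$ is algebraic of finite type and has a good moduli space.

By \eqref{van}, $\MM(v)$ is smooth of dimension $N(v)$. Its good moduli space is nonempty and irreducible for every $v\ne0$ \cite[Theorem 1.1 and the paragraph after Theorem 1.4]{LLPZ}. So $\MM(v)$ is connected, and hence irreducible. All dimension counts below are made with stacks.

\begin{lemma}\label{filt}
Let $w=w_1+\dots+w_r$, with phases $\phi_1\ge\dots\ge\phi_r>\phi_1-1$. The objects having a filtration whose successive factors are semistable of classes $w_1,\dots,w_r$ form a family of dimension at most
$$N(w)+\sum_{i<j}\chi(w_i,w_j).$$
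\end{lemma}

\begin{proof}[Proof of Lemma \ref{filt}]
Call the factors $W_i$. For $i<j$, \eqref{van} shows that $\Ext^k(W_j,W_i)=0$ unless $k=0$ or $1$. The extensions of $W_j$ by the previous step of the filtration therefore form a stack $[\Ext^1/\Hom]$ of dimension $-\sum_{i<j}\chi(w_j,w_i)$. So the stack of filtered objects has dimension $\sum_i N(w_i)-\sum_{i<j}\chi(w_j,w_i)$, which is the stated number. Forgetting the filtration is a representable map, so it cannot raise the dimension.
\end{proof}

For two factors of equal phase we have $\chi(w_1,w_2)<0$. So the stable objects are dense in $\MM(v)$. They form a $\mathbb G_m$-gerbe over $M(v)$.

$\Phi(E)$ is the Abel--Jacobi image of $c_2(E)$ minus a fixed cycle with the same homology class. If $E$ is an extension of $C$ by $F^{\oplus h}$, then the Whitney formula and $\operatorname{Pic}Y=\ZZ$ give
\begin{equation}\label{aj}
\Phi(E)=\Phi(C)+h\,\Phi(F)+\text{constant},
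\end{equation}
where the constant is independent of the objects in their classes.

The space $M(1)$ is the Fano surface \cite{PY}, and differences of points in its image generate $J$ \cite{CG}. If $v$ is primitive and $N(v)\ge7$, then $M(v)$ is smooth and projective, and $\Phi$ is surjective with connected fibers \cite[Theorem 1.4]{LLPZ}.

A vector bundle on an open substack of $\MM(v)$ has \emph{weight} $k$ if a scalar automorphism $\lambda$ acts on its fibers by $\lambda^k$.

\section{Some Propositions}

Let $x$ and $y$ be classes with $\phi_x<\phi_y<\phi_x+1$. In the heart of objects with phases in $(\phi_y-1,\phi_y]$, consider exact sequences
$$0\to A\to W\to B\to0,\qquad A\in\MM(x),\quad B\in\MM(y).$$
Since $\Hom(B,A)=0$, the sequences with given $(A,B)$ are parameterized by $\Ext^1(B,A)$. Those with given $W$ form an open part of the space of quotients of $W$, whose tangent space is $\Hom(A,B)$.

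\begin{prop}\label{count}
Let $\EE$ be the stack of nonsplit sequences as above with $\Ext^1(A,B)=0$, and put $e=-\chi(y,x)$. The part of $\EE$ where $W$ is semistable has dimension at most $N(x)+N(y)+e$. The rest has dimension strictly less than $N(x)+N(y)+\max(e,0)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{count}]
Let $w_1,\dots,w_r$ be the classes of the HN factors of $W$, in order of decreasing phase. Their phases lie between $\phi_x$ and $\phi_y$, so
$$w_i=s_ix+t_iy,\qquad s_i,t_i\ge0,\qquad \sum s_i=\sum t_i=1.$$
In particular only finitely many HN types occur. Fix one of them.

By \eqref{van} and the vanishing of $\Ext^1(A,B)$, we have $\dim\Hom(A,B)=\chi(x,y)$ on $\EE$. This bounds the dimension of the set of sequences with given $W$. Also $N(x+y)+\chi(x,y)=N(x)+N(y)+e$. So by Lemma \ref{filt}, our part of $\EE$ has dimension at most
$$N(x)+N(y)+e+\sum_{i<j}\chi(w_i,w_j).$$
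For $r=1$ this is the first assertion.

Now let $r\ge2$. For $i<j$ put $q_{ij}=s_is_jN(x)+t_it_jN(y)$. Then
$$\chi(w_i,w_j)=-q_{ij}+s_it_j\,\chi(x,y)-t_is_j\,e.$$
Because $w_i$ has the larger phase, $s_it_j\le t_is_j$. Hence $s_it_j\le\sqrt{s_is_jt_it_j}$, and \eqref{euler} gives
$$s_it_j\,\chi(x,y)\le\tfrac2{\sqrt3}\sqrt{s_is_jN(x)\cdot t_it_jN(y)}\le\tfrac1{\sqrt3}\,q_{ij}.$$
Put $\tau=\sum_{i<j}t_is_j$, which lies in $[0,1]$. The dimension is then at most
$$N(x)+N(y)+(1-\tau)e-\Bigl(1-\tfrac1{\sqrt3}\Bigr)\sum_{i<j}q_{ij}.$$

It remains to see that some $q_{ij}$ is positive. If not, at most one $s_i$ and at most one $t_i$ are nonzero. This forces $r=2$, $w_1=y$ and $w_2=x$. Let $W_1\subset W$ be the first HN factor. The kernel of $W_1\to B$ is zero or semistable of phase $\phi_y$. It is contained in $A$, so it is zero. As $W_1$ and $B$ have the same class, $W_1\to B$ is an isomorphism. But then the sequence splits, which we excluded.
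\end{proof}

\begin{prop}\label{hom}
Let $f$ and $g$ be nonzero classes and put $\theta=\phi_g-\phi_f$.
\begin{enumerate}
\item[i)] If $0<\theta<\frac13$ and $j\ge1$, the pairs with $\dim\Hom(F,G)=j$ have codimension greater than $j$ in $\MM(f)\times\MM(g)$.
\item[ii)] For any $\theta$, a general pair has $\Ext^i(F,G)=0$ unless $\frac13<\theta+i<\frac43$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{hom}]
For $0<\theta<1$, a nonzero map $F\to G$ is the same as a nonsplit sequence
$$0\to G\to W\to F[1]\to0.$$
We apply Proposition \ref{count} with $x=g$ and $y=-f$, so that $e=\chi(f,g)$.

If $0<\theta<\frac13$, then $e<0$, and $\Ext^1(G,F[1])=0$ for all pairs by \eqref{van}. So the nonzero maps form a stack of dimension less than $N(f)+N(g)$. Over the locus in i) its fibers have dimension $j$. This proves i).

Next we show that $\Hom(F,G)=0$ for a general pair whenever $\theta\le\frac13$. This is clear for $\theta<0$. For $\theta=0$ it holds because general $F$ and $G$ are stable and not isomorphic. For $0<\theta<\frac13$ it follows from i).

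Suppose $\theta=\frac13$, so that $e=0$. The group $\Ext^1(G,F[1])$ is dual to $\Hom(F,R^{-1}G)$, which vanishes for a general pair by the case $\theta=0$. If the general pair had a nonzero map, $\EE$ would have dimension greater than $N(f)+N(g)$. This contradicts Proposition \ref{count}.

Applied to $(F,G[i])$, this gives the vanishing in ii) when $\theta+i\le\frac13$. Applied to $(G[i],SF)$, it gives the vanishing when $\theta+i\ge\frac43$, by Serre duality.
\end{proof}

\begin{proof}[Proof of Second Theorem]
At most one integer $i$ satisfies $\frac13<\theta+i<\frac43$.
\end{proof}

We now describe the steps of the induction.

\begin{defn}
A \emph{move} from a nonzero class $v$ to a class $w$ is a class $f$ such that
$$w=v-f,\qquad \chi(f,v)=m(v),\qquad e:=-\chi(w,f)>0.$$
\end{defn}

Expanding $\chi(v,v)=\chi(f,v)+\chi(w,f)+\chi(w,w)$ gives
\begin{equation}\label{e}
e=N(v)+m(v)-N(w).
\end{equation}
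So the last condition says that $N(w)<N(v)+m(v)$. Note also that $e$ is a positive multiple of $m(w)$.

For a move we have $\chi(f,v)>0$, $\chi(v,f)=-e-N(f)<0$ and $\chi(w,f)<0$. By \eqref{euler}, the first two inequalities let us choose $\phi_v-\phi_f$ in $(\frac13,\frac23)$. Then $w=v-f$ has phase between $\phi_v$ and $\phi_f+1$, and the third inequality gives
\begin{equation}\label{phases}
\phi_f+\tfrac13<\phi_v<\phi_w<\phi_f+\tfrac23 .
\end{equation}

\begin{prop}\label{seq}
Let $f$ be a move from $v$ to $w$. For general $F\in M(f)$ there is a nonsplit sequence
$$0\to F\to E\to C\to0$$
with $E\in\MM(v)$, $C\in\MM(w)$ and $\Ext^1(F,E)=\Ext^2(C,F)=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{seq}]
By \eqref{phases} and Proposition \ref{hom}\,ii), there is a dense open set of pairs $(F,C)$ on which $\Ext^1(F,C)=0$ and $\Ext^i(C,F)=0$ for $i\ne1$. The nonsplit extensions over this set form an irreducible stack $\mathfrak T$. By \eqref{e}, its dimension is
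$$N(f)+N(w)+e=N(f)+N(v)+m(v).$$
By Proposition \ref{count}, the middle term is semistable on a dense open substack. Replace $\mathfrak T$ by this substack.

Now map $\mathfrak T$ to $\MM(f)\times\MM(v)$ by remembering $(F,E)$, and let $j=\dim\Ext^1(F,E)$. A sequence is determined by its first map. So the fiber over $(F,E)$ lies in $\Hom(F,E)$, which has dimension $m(v)+j$ by \eqref{van}.

By Serre duality, $j=\dim\Hom(E,R^2F)$. The phase of $R^2F$ exceeds that of $E$ by an amount in $(0,\frac13)$. By Proposition \ref{hom}\,i), the part of $\mathfrak T$ with a given $j\ge1$ therefore has dimension less than
$$\bigl(N(f)+N(v)-j\bigr)+\bigl(m(v)+j\bigr)=\dim\mathfrak T.$$
So $j=0$ on a dense open substack, and this substack dominates $\MM(f)$.
\end{proof}

Fix $h\ge1$ and $v\ne0$, and write $m=m(v)$. By \eqref{euler} there is a class $f$ with $\chi(f,v)=m$. Choose its phase so that $\frac13<\phi_v-\phi_f<\frac43$, and take $F\in M(f)$ general. By Proposition \ref{hom}, the spaces $\Hom(F,E)$ form a vector bundle $\mathcal W$ of weight $1$ and rank $hm$ on a dense open substack of $\MM(hv)$.

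\begin{defn}
$X_h(v)$ is the coarse space of the Grassmannian bundle $\Gr(h,\mathcal W)$ over the stable locus. It maps to $J$ through $M(hv)$. If $v$ is primitive, it is an open subset of $M(hv)$.
\end{defn}

The next lemma shows in particular that the choice of $\mathcal W$ does not matter. The case of weight $1$ goes back to King and Schofield, and we follow \cite[\S2]{Ho}. The change of sign is a case of Krashen's theorem on an algebra and its opposite \cite{Kr}. We include the short proof.

\begin{lemma}\label{grass}
Let $\mathcal V$ be a vector bundle of weight $\pm1$ and rank $he$, with $e\ge m$, on a dense open substack of $\MM(hv)$. Over the stable locus, the coarse space of $\Gr(h,\mathcal V)$ is birational over $M(hv)$ to $X_h(v)\times\PP^{h^2(e-m)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{grass}]
At the generic point of a $\mathbb G_m$-gerbe, bundles of weight $1$ are equivalent to vector spaces over a division algebra. So if $\mathcal V$ has weight $1$, then generically $\mathcal V\cong\mathcal W\oplus\mathcal W'$. A general $h$-plane in $\mathcal V$ is the graph of a map from an $h$-plane in $\mathcal W$ to $\mathcal W'$. These maps form a vector bundle on $\Gr(h,\mathcal W)$ of weight $0$ and rank $h^2(e-m)$. It descends to the coarse space, where it is generically trivial.

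In weight $-1$ the same argument reduces us to $\mathcal V=\mathcal W^*$. The endomorphisms of $\mathcal W$ at the generic point form a central simple algebra over an infinite field. So after shrinking the base there is an endomorphism $a$ of $\mathcal W$ with distinct eigenvalues on every fiber $W$. Call an $h$-plane $U\subset W$ \emph{good} if
$$W=U\oplus aU\oplus\dots\oplus a^{m-1}U.$$
This is an open condition. To see that it can be met, divide an eigenbasis into $h$ groups of $m$ vectors, and let $U$ be spanned by the sums of the groups.

For good $U$, let $U'\subset W^*$ be the annihilator of $\sum_{i\le m-2}a^iU$. It has dimension $h$. The pairing $\langle u',a^{i+j}u\rangle$ on $U'\times U$ is zero for $i+j\le m-2$ and perfect for $i+j=m-1$. Hence $U'$ is good for the transpose of $a$, and the same construction applied to $U'$ returns $U$. So $\Gr(h,\mathcal W)$ and $\Gr(h,\mathcal W^*)$ are birational over the base.
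\end{proof}

\begin{prop}\label{step}
Let $f$ be a move from $v$ to $w$, and let $h\ge1$. For general $F\in M(f)$ there is a birational map
$$X_h(v)\dashrightarrow X_h(w)\times\PP^{h^2(e-m(w))}.$$
It changes $\Phi$ by $-h\,\Phi(F)$ plus a constant independent of $F$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{step}]
Fix a stable $F$ as in Proposition \ref{seq}. Let $\mathfrak U\subset\MM(hv)$ be the open substack where $\Ext^1(F,E)=0$, and let $\mathfrak U'\subset\MM(hw)$ be the open substack where $\Ext^2(C,F)=0$. By \eqref{van} and \eqref{phases}, the spaces $\Hom(F,E)$ form a bundle $\mathcal V$ on $\mathfrak U$ of weight $1$ and rank $h\,m(v)$. Likewise the spaces $\Ext^1(C,F)$ form a bundle $\mathcal V'$ on $\mathfrak U'$ of weight $-1$ and rank $he$.

Let $\mathfrak G$ be the stack of sequences
$$0\to V\otimes F\to E\to C\to0$$
where $V$ is a vector space of dimension $h$, $E\in\mathfrak U$, $C\in\mathfrak U'$, and the extension class $V^*\to\Ext^1(C,F)$ is injective. The direct sum of $h$ copies of the sequence in Proposition \ref{seq} is a point of $\mathfrak G$.

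Such a sequence is determined by $E$ and the subspace $V\subset\Hom(F,E)$, since $C$ is the cone of the evaluation map. The conditions on this cone and on the extension class are open. So $\mathfrak G$ is open in $\Gr(h,\mathcal V)$.

The sequence is also determined by $C$ and the subspace $V^*\subset\Ext^1(C,F)$, up to a unique isomorphism because $\Hom(C,F)=0$. The conditions on the middle term are open. So $\mathfrak G$ is open in $\Gr(h,\mathcal V')$ as well.

Both Grassmannian bundles are irreducible, so $\mathfrak G$ is dense in both. In particular $E$ and $C$ are stable at its general point. Now pass to coarse spaces and apply Lemma \ref{grass} to $\mathcal V$ and $\mathcal V'$, using $e\ge m(w)$. The assertion about $\Phi$ is \eqref{aj}.
\end{proof}

What remains is arithmetic. The first values of $N(a+b\zeta)=a^2+ab+b^2$ are
$$1,\ 3,\ 4,\ 7,\ 9,\ 12,\ 13,\ 16,\ 19,\ 21,\ 25,\ 27,\ 28,\ 31,\ 36,\ 37.$$
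The classes of norm $12$, $16$, $25$, $27$ and $36$ are unique up to units. Those of norm $7$ are the unit multiples of $2+\zeta$ and $1+2\zeta$.

\begin{prop}\label{lattice}
A finite sequence of moves takes $v$ to
$$
\begin{cases}
5&\text{if } N(v)\ge25,\\
4&\text{if } N(v)=16,\ 19\text{ or }21,\\
2+2\zeta&\text{if } N(v)=12\text{ or }13,\\
2+\zeta&\text{if } N(v)=7.
\end{cases}
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{lattice}]
Using \eqref{euler}, one checks that the following are moves.
$$
\begin{array}{c|c|c|c|c|c}
v&f&w&N(v)&N(w)&e\\ \hline
2+\zeta&1-\zeta&1+2\zeta&7&7&1\\
1+2\zeta&2-\zeta&\zeta(2+\zeta)&7&7&1\\ \hline
2+2\zeta&1-\zeta&1+3\zeta&12&13&1\\
1+3\zeta&3-\zeta&\zeta(2+2\zeta)&13&12&2\\ \hline
4&2-3\zeta&2+3\zeta&16&19&1\\
2+3\zeta&2-\zeta&4\zeta&19&16&4\\ \hline
5&2-3\zeta&3+3\zeta&25&27&3\\
3+3\zeta&3-2\zeta&5\zeta&27&25&5\\ \hline
6&2-3\zeta&4+3\zeta&36&37&5\\
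4+3\zeta&5-3\zeta&-1+6\zeta&37&31&7
\end{array}
$$
A unit multiple of a move is a move. So the table settles the norms $7$, $12$, $16$, $25$ and $27$, and it reduces norm $36$ to norm $31$.

We claim that every other $v$ with $N(v)\ge13$ has a move which lowers the norm. Write $v=mu$ with $u$ primitive, and put $n=N(u)$. If $\chi(f,u)=1$, then by \eqref{euler}
$$\zeta^{-1}\bar fu=p+\tfrac{\sqrt3}2\,i,\qquad p\in\tfrac12+\ZZ.$$
Adding $\zeta^{-1}u$ to $f$ adds $n$ to $p$ and keeps $\chi(f,u)=1$. We have $N(f)=(p^2+\frac34)/n$ and $2\operatorname{Re}(\bar fu)=p-\frac32$. Therefore
\begin{equation}\label{drop}
\Delta:=N(v)-N(v-f)=\frac{p(mn-p)-\frac34}{n}-\frac{3m}2 .
\end{equation}
By \eqref{e}, $f$ is a move as soon as $\Delta>0$.

Suppose $m=1$, so that $n\ge13$. Choose $0<p<n$. The classes $f$ and $f-\zeta^{-1}u$ are nonzero, so their norms are at least $1$. Thus $p^2$ and $(n-p)^2$ are at least $n-\frac34$, and so $p$ and $n-p$ are at least $\frac72$. It follows that $p(n-p)\ge\frac72(n-\frac72)$, and $\Delta\ge2-13/n>0$.

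Suppose $m\ge2$. Choose $p$ within $n/2$ of $mn/2$. Then
$$\Delta\ge\frac{n(m^2-1)}4-\frac{3m}2-\frac3{4n}.$$
The right side increases with $n$, and it increases with $m$ once $mn\ge3$. It is positive at $(m,n)=(2,7)$, $(3,3)$ and $(7,1)$. Among the classes with $N(v)\ge13$, this leaves only $n=1$ with $m=4,5,6$, and these are in the table. The claim is proved.

Finally, a move cannot lower the norm too far. By \eqref{phases}, the angle between $f$ and $v$ lies strictly between $\pi/3$ and $2\pi/3$. So $|v-f|>\frac{\sqrt3}2|v|$, that is,
$$N(w)>\tfrac34N(v).$$
Hence a norm-lowering move takes norm $13$ to $12$, norm $19$ to $16$, and norm $21$ to $16$ or $19$. If $N(v)\ge28$, then $N(w)>21$, and so $N(w)\ge25$. Induction on the norm finishes the proof.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Main Theorem parts A and C]
Under the hypotheses, Proposition \ref{lattice} takes $v$ and $w$ to the same class $b$. Since $v$ and $w$ are primitive, repeated application of Proposition \ref{step} gives birational maps
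$$M(hv)\dashrightarrow X_h(b)\times\PP^{k},\qquad M(hw)\dashrightarrow X_h(b)\times\PP^{k'}.$$
Comparing dimensions gives $k-k'=h^2(N(v)-N(w))\ge0$. So $M(hv)$ is birational to $M(hw)\times\PP^{k-k'}$, by a map which changes $\Phi$ by a translation.

To finish part A we show that this translation can be prescribed. Let $T\subset J$ be the group of those $t$ for which $X_h(b)$ has a birational self-map $\gamma$ with $\Phi\circ\gamma=\Phi+t$. The table gives two moves from $b$ to $\zeta b$, and hence a loop of twelve moves from $b$ to itself. No projective factor can appear along a loop. So a choice of twelve general objects gives an element of $T$.

For $b=2+\zeta$ and $b=2+2\zeta$, one of the moves in the loop is $f=1$. For $b=4$ and $b=5$, one of them is a primitive class $f$ of norm $7$. In all cases the differences of points of $\Phi(M(f))$ generate $J$. Vary the object belonging to this move and keep the other eleven fixed. This shows that $T$ contains $h(\Phi(F)-\Phi(F'))$ for all $F$ and $F'$ in a dense open subset of $M(f)$. These elements form an irreducible constructible set containing $0$, so they generate a closed subgroup. That subgroup contains their closure, and so it is $hJ=J$. Thus $T=J$, and part A follows.

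For part C take $h=1$, $b=5$ and $X=X_1(5)$. This is a Severi--Brauer fibration of relative dimension $4$ over an open subset of the $26$ dimensional space $M(5)$. Stable Ulrich bundles of rank $5$ have a nonempty moduli space of dimension $26$ \cite[Theorem B]{LMS}. It embeds in the moduli space of semistable objects of class $5[I_\ell]$ \cite{FP}, and so it is birational to $M(5)$. Since $\dim X=30$, we get $k=N(v)-29$.
\end{proof}

Part A already compares general fibers. To reach every smooth fiber we use the following result.

\begin{spec}[Kontsevich and Tschinkel {\cite[Theorem 1]{KT}}]
Suppose two smooth proper families over a smooth connected complex curve have birational generic fibers. Then their fibers over every closed point are birational.
\end{spec}

\begin{proof}[Proof of Main Theorem part B]
Translate the Abel--Jacobi map of $M(w)$ so that $c'=c$. Since $T=J$, there is still a birational map $M(v)\dashrightarrow M(w)\times\PP^n$ over $J$. Both sides are projective over $J$ with connected fibers, and both are smooth over a neighborhood $U$ of $c$. The birational map is an isomorphism between open subsets, and these meet every fiber over some dense open set $U^\circ\subset U$.

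Choose a smooth connected curve in $U$ which passes through $c$ and meets $U^\circ$. Over this curve the two families are smooth and proper, and their generic fibers are birational. By Theorem 3, so are their fibers over $c$.
\end{proof}

\begin{remark}
Classes of the same norm need not be related by a unit or by conjugation. The first primitive example is the pair $9+\zeta$ and $6+5\zeta$, of norm $91$. The Main Theorem says that the two resulting families of $87$ dimensional Fano varieties lie in a single birational class.
\end{remark}

\section{Questions}

Let $Z_3$, $Z_9$, $Z_{15}$ and $Z_{25}$ be general fibers of $X_1(b)\to J$ for $b=2+\zeta$, $2+2\zeta$, $4$ and $5$. The subscript is the dimension. We have shown that for primitive $v$ with $N(v)\ge7$, every smooth fiber $M(v,c)$ is birational to one of these times a projective space. The first is birational to $Y$. We do not know whether the four are really different. The following question is asked in \cite[Question 5.31]{Pe}, and it is not settled here.

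\begin{question}
Are the general Abel--Jacobi fibers stably birational to $Y$?
\end{question}

\begin{remark}
Moves alone cannot decide this. The number $\dim X_1(v)=N(v)+m(v)$ never increases under a move, so no move goes up from one case of Proposition \ref{lattice} to another. Formula \eqref{drop} gives $\Delta<0$ for $v=2+2\zeta$, $4$ and $5$, and $\Delta\le2$ for $v=3+3\zeta$. Together with $N(w)>\frac34N(v)$, this shows that no move goes down from one case to another either.
\end{remark}

\begin{remark}
The Main Theorem would make a positive answer stronger. Suppose $Z_{25}\times\PP^k$ is birational to $Y\times\PP^{k+22}$. Then every smooth $M(v,c)$ with $v$ primitive and $N(v)\ge\max(31,k+29)$ is birational to $Y\times\PP^{N(v)-7}$. For the stably rational cubic threefolds of Tschinkel and Zhang \cite{TZ}, all such fibers of large dimension would then be rational, as they are for curves.
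\end{remark}

\end{document}
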